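\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{again1}{Theorem 1}
\newtheorem*{again2}{Theorem 2}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\HH}{\mathcal{H}}

\title{Big cliques in graphs with $\chi=\Delta$, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cranston and Rabern proved that every graph with $\chi\ge\Delta\ge13$ has
$\omega\ge\Delta-3$. We give a short, self-contained proof, made of one
extremal choice, one recoloring and one double count. For odd $\Delta$ it
gives $\omega\ge\Delta-2$. The same lemmas give a short proof of their second
theorem, on cliques among the vertices of degree $\Delta$.
\end{abstract}

\section{Introduction}

This paper gives new proofs of the two main theorems of Cranston and
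Rabern~\cite{CR}. As usual, $\chi$, $\omega$ and $\Delta$ stand for chromatic
number, clique number and maximum degree. The vertices of degree $\Delta$ in
$G$ induce a subgraph that we call $\HH(G)$.

\begin{thm}\label{main1}
Every graph with $\chi\ge\Delta\ge13$ satisfies $\omega\ge\Delta-3$. When
$\Delta$ is odd, it satisfies $\omega\ge\Delta-2$.
\end{thm}

\begin{thm}\label{main2}
Every graph $G$ with $\chi\ge\Delta>\omega$ satisfies
$\omega(\HH(G))\ge\Delta-5$. When $\Delta\equiv1\pmod3$, it satisfies
$\omega(\HH(G))\ge\Delta-4$.
\end{thm}

The bound for odd $\Delta$ in Theorem~\ref{main1} appears to be new; the other
three bounds are from~\cite{CR}. Our proof of Theorem~\ref{main1} occupies
Sections~\ref{tools} and~\ref{first} and relies on no outside result. For
Theorem~\ref{main2} we use Brooks' Theorem~\cite{Brooks} and, as
in~\cite{CR}, we quote the cases $\Delta\in\{7,8,9\}$ from~\cite{KRS}.

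Both theorems are steps toward the conjecture of Borodin and
Kostochka~\cite{BK} that $\chi\ge\Delta\ge9$ forces $\omega\ge\Delta$.
Earlier, Kostochka~\cite{Kostochka} had obtained $\omega\ge\Delta-28$, and
Mozhan, in his thesis, had obtained $\omega\ge\Delta-3$ for $\Delta\ge31$
(see~\cite{CR}). Probabilistic methods settle the conjecture for large
$\Delta$. Reed~\cite{Reed} did so for $\Delta\ge10^{14}$, and recent preprints
lower this to $5.3\times10^6$~\cite{LSWZ} and, with computer assistance, to
$750$~\cite{Chen}. We know of no earlier proof for all $\Delta\ge13$ other
than that of~\cite{CR}.

Like that proof, ours starts from the partitions of Mozhan~\cite{Mozhan},
which descend from work of Lov\'asz~\cite{Lovasz} and Catlin~\cite{Catlin}.
Cranston and Rabern follow a long sequence of moves between partitions and
track which components become completely joined. This gives
$\omega\ge\Delta-4$, and $\omega\ge\Delta-3$ when $\Delta\equiv1\pmod3$. They
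finish by induction on $\Delta$, using list coloring and independent
transversals to find an independent set that meets every maximum clique.

We instead grow a tree of moves that enters each component only once, and we
find the clique by averaging over the tree. A parity condition in the choice
of the partition makes this possible. The recoloring in Lemma~\ref{key} puts
two vertices into one component and ejects a common neighbor. It is modeled on
a step in Rabern's extension~\cite{Destroy} of a partition lemma of Kostochka.
Extremal choices that count components occur in~\cite{Destroy,Partition}. The
parity condition and the averaging are what we add.

We identify a set of vertices with the subgraph it induces, and we abbreviate
$S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$. A graph is
\emph{$k$-critical} if its chromatic number is $k$ and drops when any vertex
is deleted. Every graph with $\chi\ge k$ has a $k$-critical induced subgraph.

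\section{Trees of Mozhan Partitions}\label{tools}

Throughout this section, $\Delta$ is an integer and $G$ is a $\Delta$-critical
graph with all degrees at most $\Delta$. We fix integers
$r_1,\ldots,r_s\ge2$ with sum $\Delta-1$. For Theorem~\ref{main1} we need only
the case in which every $r_i$ equals $2$.

\begin{defn}
A \emph{state} consists of a vertex $v$, called the \emph{hole}, and a
partition of $V(G)-v$ into \emph{parts} $P_1,\ldots,P_s$ such that each $P_i$
is $r_i$-colorable. The components of the parts are called \emph{pieces}. A
piece in $P_i$ is \emph{uneven} if its number of vertices is not a multiple of
$r_i$. A state is \emph{optimal} if it has as many uneven pieces as possible
and, subject to that, as few edges inside parts as possible.
\end{defn}

States exist, since we can group the color classes of a $(\Delta-1)$-coloring
of $G-v$. In any state, $P_i+v$ is not $r_i$-colorable, because
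$\chi(G)=\Delta$. So $v$ has at least $r_i$ neighbors in $P_i$. We call the
part \emph{open} if $v$ has exactly $r_i$ neighbors in it, and \emph{blocked}
otherwise. Since $d(v)\le1+\sum r_i$, at most one part is blocked, and a
blocked part $P_i$ contains exactly $r_i+1$ neighbors of $v$.

To \emph{exchange} $v$ with a vertex $u\in P_i$ is to replace $P_i$ by
$P_i+v-u$ and make $u$ the hole. Our first lemma is Mozhan's. We check that it
holds for our notion of optimality.

\begin{lemma}\label{mozhan}
Let $P_i$ be an open part of an optimal state with hole $v$, and let $C$ be
the component of $P_i+v$ containing $v$. Then either $C$ is $K_{r_i+1}$, or
$r_i=2$ and $C$ is an odd cycle. Exchanging $v$ with any other vertex of $C$
gives an optimal state.
\end{lemma}

\begin{proof}
Since $C$ is not $r_i$-colorable, every $r_i$-coloring of $C-v$ gives distinct
colors to the $r_i$ neighbors of $v$. So $C-v$ is connected, as otherwise we
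could permute the colors on one of its components to create a repetition.

Let $u$ be a neighbor of $v$ in $C$. We can pass the color of $u$ to $v$, so
exchanging $v$ with $u$ gives a state. The piece $C-v$ is replaced by the
components of $C-u$, which have the same total size. Hence the number of
uneven pieces does not drop. The number of edges inside parts changes by
$r_i-d_C(u)$, which is at most $0$ because $u$ is now the hole. By optimality,
$d_C(u)=r_i$ and the new state is optimal.

In the new state part $i$ is again open, with the same component $C$, so we
can repeat the argument along any path in $C$. Thus every exchange within $C$
gives an optimal state, and $C$ is $r_i$-regular. If $r_i=2$, then $C$ is a
cycle that is not bipartite. If $r_i\ge3$, then $C$ is complete by Brooks'
Theorem.
\end{proof}

We call the piece $C-v$ in Lemma~\ref{mozhan} a \emph{petal} of the state.
Each open part has one petal, which contains all neighbors of the hole in that
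part.

Our plan is to move the hole to each vertex of each petal, then on to the new
petals found there, and so on, never entering a piece twice. This builds a
tree of cliques and odd cycles. When the tree stops growing, each of its
vertices still has at least $s-1$ petals, and all of them lie in the tree. So
many vertices have a petal in the same place, and these will form our clique.
The next lemma records what we need about the tree.

\begin{lemma}\label{tree}
There exist a nonempty set $U\subseteq V(G)$, an optimal state $P^u$ with hole
$u$ for each $u\in U$, and a family of subsets of $U$, called \emph{blocks},
with the following properties. Each block $C$ has an index $i=i(C)$, and
either $C$ is $K_{r_i+1}$, or $r_i=2$ and $C$ is an odd cycle. Moreover, for
all $u,w\in U$:
\begin{enumerate}
\item[(1)] For each block $C$, part $i(C)$ of $P^u$ has a piece $C^u$ that
consists of all but one vertex of $C$. These pieces, one for each block,
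partition $U-u$.
\item[(2)] Every other piece of $P^u$ is also a piece of $P^w$, in the same
part.
\item[(3)] If $u$ lies in a block $C$, then $C^u$ is a petal of $P^u$. If $w$
also lies in $C$, then $D^u=D^w$ for every block $D\ne C$.
\item[(4)] Every petal of $P^u$ equals $C^u$ for some block $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hole of one optimal state, with no blocks, satisfies everything
except~(4). Among all choices that do so, take one with $U$ largest. Suppose
that (4) fails for a petal $X$ in part $i$ of $P^u$. By (1) and (2), $X$ is
disjoint from $U$ and is a piece in part $i$ of every $P^w$.

Add $X$ to $U$, and add the block $C=X+u$ with index $i$. For each $x\in X$,
form $P^x$ from $P^u$ by exchanging $u$ with $x$. By Lemma~\ref{mozhan}, $C$
has the required shape, $P^x$ is optimal, and $C-x$ is a petal of $P^x$. For
each old vertex $w$, put $C^w=X$. For each $x\in X$, put $C^x=C-x$, and put
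$D^x=D^u$ for all old blocks $D$. Now (1)--(3) still hold, contrary to the
choice of $U$.
\end{proof}

We fix such a tree. For each block $C$, let
\[
T(C)=\{u\in U : C^u\text{ is a petal of }P^u\}.
\]
By (3), we have $C\subseteq T(C)$. Note also that no piece $C^u$ is uneven.
This is the key to the next lemma.

\begin{lemma}\label{key}
Let $y$ and $z$ be distinct vertices of $T(C)$. If $C$ is complete, or if
$C^y=C^z$, then $y$ and $z$ are adjacent.
\end{lemma}

\begin{proof}
Suppose not, and let $i=i(C)$. Then $z\notin C^y$: in the first case $y$ is
adjacent to all of $C^y$, and in the second $C^y$ is a piece of a state with
hole $z$. But $z$ has at least two neighbors in $C$, so it has one in the
piece $C^y$. Hence $z$ is not in part $i$ of $P^y$.

Choose a neighbor $a$ of $y$ in $C^y$. Alter $P^y$ by moving both $y$ and $z$
into part $i$ and making $a$ the hole. We claim that part $i$ is still
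$r_i$-colorable. First consider $S=C^y-a+y+z$. If $C$ is complete, then $S$
has $r_i+1$ vertices, two of them nonadjacent. Otherwise $C^y=C^z$ is a path,
in which $y$ and $z$ are each adjacent to just the two ends, so $S$ is a tree.
Either way, $S$ is $r_i$-colorable.

Now let $X$ be a piece other than $C^y$ in part $i$ of $P^y$. It has no edge
to $C^y+y$. To count its edges to $z$, recall that all neighbors of $z$ in
part $i$ of $P^z$ lie in $C^z$. If $X$ is disjoint from $U$, then by (2) it
contains no neighbor of $z$. If $X=D^y$ for a block $D$, then $z$ has no
neighbor in $D^z$, so it has at most one neighbor in $D$. Thus at most one
edge joins $X$ to $S$. After permuting the colors on each such $X$, we get an
$r_i$-coloring of the new part $i$, as claimed.

So we have a new state. Every uneven piece of $P^y$ is disjoint from $U$, and
by the previous paragraph it is still a piece. In addition, the piece that
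lost $z$ was not uneven, so some component of what remains of it is a new
uneven piece. This contradicts the optimality of $P^y$.
\end{proof}

\section{The First Main Theorem}\label{first}

Lemma~\ref{key} shows that $T(C)$ is a clique whenever $C$ is complete. For
the other blocks, it shows that $T(C)$ is small.

\begin{lemma}\label{long}
Suppose that every $r_i$ equals $2$. If a block $C$ is a cycle of length at
least $5$, then $|T(C)|\le4|C|\le5(|C|-1)$.
\end{lemma}

\begin{proof}
Let $y\in T(C)\setminus C$. The ends $a$ and $b$ of the path $C^y$ are
nonadjacent neighbors of $y$. By (1) and (3), there is a block $D\ne C$ with
$y\in D^a=D^b$. By Lemma~\ref{key}, one of $a$ and $b$, say $a$, is not in
$T(D)$. So the piece $D^a$ contains a neighbor of $a$ but is not a petal of
$P^a$. Hence $y$ lies in the blocked part of $P^a$. Each $a\in C$ has at most
three neighbors in a blocked part of $P^a$, so $|T(C)\setminus C|\le3|C|$.
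The second inequality holds because $|C|\ge5$.
\end{proof}

All that remains is to count.

\begin{again1}
Every graph with $\chi\ge\Delta\ge13$ satisfies $\omega\ge\Delta-3$. When
$\Delta$ is odd, it satisfies $\omega\ge\Delta-2$.
\end{again1}

\begin{proof}
First let $\Delta=2s+1$, where $s\ge6$. We use only that $\chi\ge\Delta$ and
that all degrees are at most $\Delta$. Apply Section~\ref{tools} to a
$\Delta$-critical induced subgraph, with $r_1=\cdots=r_s=2$. Each state has at
least $s-1$ petals, so by (4) each $u\in U$ lies in $T(C)$ for at least $s-1$
blocks $C$. By (1), we have $\sum_C(|C|-1)=|U|-1$. Therefore
\[
\sum_C|T(C)|\ \ge\ (s-1)|U|\ >\ (s-1)\sum_C(|C|-1).
\]
So some block $C$ has $|T(C)|>(s-1)(|C|-1)$. Since $s-1\ge5$,
Lemma~\ref{long} shows that $C$ is a triangle. By Lemma~\ref{key}, $T(C)$ is
a clique, and its size is at least $2(s-1)+1=\Delta-2$.

Now let $\Delta\ge14$ be even, and delete any maximal independent set. The
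remaining graph has chromatic number at least $\Delta-1$ and all degrees at
most $\Delta-1$. By the previous paragraph, it has a clique of size
$(\Delta-1)-2$.
\end{proof}

\section{The Second Main Theorem}\label{second}

We return to the setting of Section~\ref{tools}, now with every
$r_i\in\{3,4\}$. All blocks are complete, so every $T(C)$ is a clique. We
write $r_C$ for $r_{i(C)}=|C|-1$. A vertex is \emph{high} if it has degree
$\Delta$ and \emph{low} if it has degree $\Delta-1$. By criticality, there are
no other vertices. If $y\in U$ is low, then $P^y$ has no blocked part, so its
petals partition $N(y)$.

We begin with a known fact, which follows from the list coloring results
of~\cite{CRlist}. Here is a direct proof.

\begin{lemma}\label{four}
A clique with at least four vertices, one of them low, lies in only one
maximal clique.
\end{lemma}

\begin{proof}
Otherwise there are a clique $Q$ of size $4$, a low vertex $y\in Q$, and
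nonadjacent vertices $a$ and $b$ that are each adjacent to all of $Q$. Color
$G-y$ with $\Delta-1$ colors. The neighbors of $y$ get distinct colors. Vertex
$a$ sees all $\Delta-2$ colors other than its own, since otherwise we could
recolor $a$ and then color $y$. So $a$ sees at most one color twice, and the
same holds for $b$. Hence some $q\in Q-y$ has a color that $a$ and $b$ each
see only once. Uncolor $q$ and give its color to both $a$ and $b$. Now we can
greedily color $q$ and then $y$, a contradiction.
\end{proof}

\begin{defn}
A \emph{home} is a maximal clique of $G$ that contains a block and a low
vertex of $U$. The \emph{weight} $w(K)$ of a home $K$ is the sum of $r_C$ over
all blocks $C\subseteq K$.
\end{defn}

\begin{lemma}\label{home}
Let $K$ be a home, let $y\in K\cap U$ be low, and let $A$ be the union of the
petals of $P^y$ that are contained in $K$.
\begin{enumerate}
\item[(a)] If a block $C$ lies in $K$, then so does $T(C)$, and $C$ lies in no
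other home.
\item[(b)] $w(K)=|A|$.
\item[(c)] $|K|\le w(K)+2$. If equality holds, then $K$ has at most three low
vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
If $C\subseteq K$, then $C^y\subseteq N(y)$, so $C^y$ is a petal contained in
$K$. Conversely, let $C^y$ be a petal contained in $K$. By Lemma~\ref{four},
$K$ is the only maximal clique containing $C^y+y$. The clique $T(C)$ contains
$C+y$, so $C\subseteq T(C)\subseteq K$. This proves (b) and the first half
of~(a). It follows that any home containing $C$ contains $T(C)$, hence
contains $C^y+y$, and so equals $K$.

For (c), let $R=K\setminus(A+y)$. Each $z\in R$ lies in a petal
$Z\not\subseteq K$. Call $z$ \emph{extra} for a vertex $x\in A$ if $x$ is not
adjacent to all of $Z$. Then $z$ is extra for all but at most one vertex
of~$A$. Indeed, given two exceptions $x$ and $x'$, the set $\{x,x',y,z\}$
would lie both in $K$ and in the clique $Z+x+x'+y$, contrary to
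Lemma~\ref{four}.

Fix $x\in A$, and exchange $y$ with $x$ in $P^y$. In the resulting state, each
part $j$ has a piece $W_j$ such that $W_j+x$ is not $r_j$-colorable, so $x$
has at least $r_j$ neighbors in $W_j$. If $z$ is extra for $x$, then its petal
$Z$ is still a piece. It is none of the $W_j$, because $Z+x$ is
$|Z|$-colorable. So if $e$ vertices are extra for $x$, then
$d(x)\ge\Delta-1+e$.

Since $|A|\ge3$, two vertices of $R$ would both be extra for some $x$, giving
$d(x)>\Delta$. Thus $|R|\le1$. If $|R|=1$, then all but at most one vertex of
$A$ are high.
\end{proof}

For small $\Delta$ we use a theorem of Kostochka, Rabern and
Stiebitz~\cite{KRS} (see also~\cite{Partition}): a $\Delta$-critical graph $G$
with maximum degree $\Delta\ge7$ has
$\omega(\HH(G))\ge\lfloor(\Delta-1)/2\rfloor$.

\begin{again2}
Every graph $G$ with $\chi\ge\Delta>\omega$ satisfies
$\omega(\HH(G))\ge\Delta-5$. When $\Delta\equiv1\pmod3$, it satisfies
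$\omega(\HH(G))\ge\Delta-4$.
\end{again2}

\begin{proof}
There is nothing to prove for $\Delta\le6$. Otherwise, replace $G$ by a
$\Delta$-critical induced subgraph. This creates no new vertex of degree
$\Delta$, and by Brooks' Theorem the maximum degree is still $\Delta$. The
result just quoted covers $7\le\Delta\le9$, so assume that $\Delta\ge10$.

Write $\Delta-1=\sum r_i$ with each $r_i\in\{3,4\}$, using only threes when
$\Delta\equiv1\pmod3$. Let $r=\max r_i$ and $m=\Delta-1-r$, and note that
$m\ge6$. Suppose, for a contradiction, that every clique has fewer than $m$
high vertices.

Give each block $C$ a charge of $r_C$. By (1), the total charge is $|U|-1$. We
will move the charge so that every vertex of $U$ receives at least $1$.
\begin{itemize}
\item A block $C$ that lies in no home sends $r_C/m$ to each vertex of $T(C)$.
It can afford this, since the clique $T(C)$ has no low vertex.
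\item A home $K$ collects the charge $w(K)$ of its blocks. It sends
$\min\{1,w(K)/m\}$ to each of its high vertices and splits the rest equally
among its low vertices. We will see that this rest is positive.
\end{itemize}

For each $u\in U$, the petals of $P^u$ have total size at least $m$. That is,
the sum of $r_C$ over the blocks with $u\in T(C)$ is at least $m$. So by
Lemma~\ref{home}(a), every high vertex of $U$ receives at least $1$.

Next consider a home $K$ of weight $w$ and a low vertex $y\in K\cap U$. We
have $w\ne m-1$. Otherwise, by Lemma~\ref{home}(b), the petals of $P^y$ not
contained in $K$ would have total size $r+1$, which is too large for one petal
and too small for two. We apply Lemma~\ref{home}(c) in the two remaining
cases.

If $w\ge m$, then $K$ has $h\le w-1$ high vertices, so it sends $y$ at least
$(w-h)/(w+2-h)\ge1/3$.

If $w\le m-2$, then $w/m\le w/|K|$, so $K$ sends $y$ at least $w/|K|$. This is
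at least $2/3$ unless $w=3$ and $|K|=5$. In that case $K$ has $\ell\le3$ low
vertices, and each high vertex takes $3/m\le1/2$. So $y$ still gets at least
$(3-(5-\ell)/2)/\ell=(\ell+1)/(2\ell)\ge2/3$.

Finally, let $y$ be any low vertex of $U$. For each petal $C^y$, the unique
maximal clique containing $C^y+y$ contains $T(C)$, so it is a home. By
Lemma~\ref{home}(b), the weights of the homes containing $y$ therefore sum to
$\Delta-1$. There are at least two such homes, since $N(y)+y$ is not a clique.
At most one has weight $m$ or more, since $\Delta-1=m+r<2m$. So $y$ receives
at least $1/3+2/3=1$. The total charge is thus at least $|U|$, a
contradiction.
\end{proof}

\section{An Algorithm}

Cranston and Rabern conjectured the following algorithmic form of
Theorem~\ref{main1} and obtained it for $\Delta\ge26$. Their obstacle was
finding an independent transversal, a step that our proof does not have.

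\begin{cor}
Given a graph with $\Delta\ge13$, one can find in polynomial time a
$(\Delta-1)$-coloring or a clique of size $\Delta-3$.
\end{cor}

\begin{proof}
If $\Delta$ is even, spend one color on a maximal independent set. We now have
degrees at most $2s+1$ and $2s$ colors, for some $s\ge6$. Insert the vertices
one at a time, keeping those already inserted in $s$ bipartite parts. Each new
vertex is the hole of a state $P$ of the current graph. Follow the proofs in
Sections~\ref{tools} and~\ref{first}, growing the tree from $P$ as though $P$
were optimal.

These proofs inspect polynomially many states. They use criticality and
optimality only to exclude two events. The first is that the hole of an
inspected state can join a part and leave it bipartite; then we proceed to the
next vertex. The second is that an inspected state is better than $P$; then we
restart from that state. The quality of a state is determined by its numbers
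of uneven pieces and of edges inside parts, so there are at most
$(|V|+1)(|E|+1)$ restarts for each vertex. If neither event occurs, then some
$T(C)$ is a clique of size at least $2s-1\ge\Delta-3$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BK}
O.V. Borodin and A.V. Kostochka, \emph{On an upper bound of a graph's
chromatic number, depending on the graph's degree and density}, J. Combin.
Theory Ser. B \textbf{23} (1977), 247--250.

\bibitem{Brooks}
R.L. Brooks, \emph{On colouring the nodes of a network}, Math. Proc. Cambridge
Philos. Soc. \textbf{37} (1941), 194--197.

\bibitem{Catlin}
P.A. Catlin, \emph{Another bound on the chromatic number of a graph}, Discrete
Math. \textbf{24} (1978), 1--6.

\bibitem{Chen}
L. Chen, \emph{The Borodin--Kostochka inequality from degree 750}, preprint,
2026, arXiv:2611.05423.

\bibitem{CRlist}
D.W. Cranston and L. Rabern, \emph{Coloring a graph with $\Delta-1$ colors:
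conjectures equivalent to the Borodin--Kostochka conjecture that appear
weaker}, European J. Combin. \textbf{44} (2015), 23--42, arXiv:1203.5380.

\bibitem{CR}
D.W. Cranston and L. Rabern, \emph{Graphs with $\chi=\Delta$ have big
cliques}, SIAM J. Discrete Math. \textbf{29} (2015), 1792--1814,
arXiv:1305.3526.

\bibitem{Kostochka}
A.V. Kostochka, \emph{Degree, density, and chromatic number of graphs}, Metody
Diskret. Analiz. \textbf{35} (1980), 45--70 (in Russian).

\bibitem{KRS}
A.V. Kostochka, L. Rabern and M. Stiebitz, \emph{Graphs with chromatic number
close to maximum degree}, Discrete Math. \textbf{312} (2012), 1273--1281.

\bibitem{LSWZ}
F. Liu, S. Sun, Y. Wang and J. Zeng, \emph{On the Borodin--Kostochka
conjecture for graphs with large maximum degree}, preprint, 2026,
arXiv:2603.16670.

\bibitem{Lovasz}
L. Lov\'asz, \emph{On decomposition of graphs}, Studia Sci. Math. Hungar.
\textbf{1} (1966), 237--238.

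\bibitem{Mozhan}
N.N. Mozhan, \emph{Chromatic number of graphs with a density that does not
exceed two-thirds of the maximal degree}, Metody Diskret. Analiz. \textbf{39}
(1983), 52--65 (in Russian).

\bibitem{Destroy}
L. Rabern, \emph{Destroying noncomplete regular components in graph
partitions}, J. Graph Theory \textbf{72} (2013), 123--127.

\bibitem{Partition}
L. Rabern, \emph{Partitioning and coloring graphs with degree constraints},
Discrete Math. \textbf{313} (2013), 1028--1034, arXiv:1202.5855.

\bibitem{Reed}
B. Reed, \emph{A strengthening of Brooks' theorem}, J. Combin. Theory Ser. B
\textbf{76} (1999), 136--149.

\end{thebibliography}
\end{document}
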